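\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{claim}{CLAIM}
\newtheorem*{theorem}{THEOREM}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbf{C}}
\def\D{\mathbf{D}}
\def\x{\mathbf{x}}
\def\RP{\mathbb{R}P}
\def\Om{\widetilde{\Omega}^{spin}}
\def\Arf{\mathrm{Arf}}
\def\Th{\mathrm{Th}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title{A Short Proof of the Brumfiel--Morgan Theorem on the Pontrjagin Dual of 4-Dimensional Spin Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preview}

This paper gives a simpler proof of a theorem of Brumfiel and Morgan [2]. They identify $\Hom(\Om_4(X),\R/\Z)$ with a group $G^4(X)$ built from triples of cochains $(w,p,a)$ on $X$. The product and the relations are given by formulas. The value of a triple on a Spin 4-manifold is given by an integral, a framed 1-manifold and an Arf invariant. We prove the theorem for the same group and the same evaluation. The proof uses no computer, and no result of [2] or of its 3-dimensional predecessor [1].

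Three steps of the original argument are replaced.

First, [2] identifies the Postnikov tower $E$ of triples by appealing to the 3-dimensional theorem, lists the products and automorphisms of $E$, and compares filtrations. We compute instead the single group $\Om_4(E)$, from the homotopy groups of $E$ and the existence of a product with unit. This gives the pairing, its additivity and its uniqueness together.

Second, the product in [2] contains a cochain with 174 terms, found by computer. We derive a formula with eight terms by hand.

Third, [2] matches the product with the Arf invariant through computer calculations on a subdivision of $S^2\times S^2\times I$. We evaluate cochains on three 4-simplices and one 5-simplex, and use the fact that a Klein bottle never has Arf invariant $1/2$.

\subsection{Some Comments on Earlier Work}

Triples with $a=0$ come from the work of Gu and Wen [3] and of Gaiotto and Kapustin [4] on fermionic phases of matter. Their evaluation by a null-bordism is due to Kapustin. General triples in dimension four appear in the physics papers [5] and [6]. The quartic term of the basic equation is due to Medina-Mardones, see [7]. The product in dimension three has since been recovered by other methods in [8] and [9]. In dimension four we know of no proof of the theorem besides [2].

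From [2] we take the definitions, including the integral terms of the product. We also take from it the use of cones to find relations, the idea of factoring through $\Sigma\RP^\infty$, and the test manifold $S^2\times S^2$. The proof of associativity by naturality follows [1]. The term $(a\cup_1n)\cup_1b$ of our formula was suggested by the term $a(a\cup_1b)b$ of [1], read in the bar construction with the product of Baues and of Gerstenhaber and Voronov [10], [11].

\subsection{Organization of the Paper}

In \S2 we state the theorem and prove the duality, assuming one cochain identity. That identity is proved in \S3. In \S4 we show that the relations between triples are exactly the null-homotopies. The evaluation formulas are proved in \S5.

\subsection{Conventions and Notations}

Spaces are simplicial sets, for example ordered simplicial complexes. Cochains are normalized, and have $\Z/2$ coefficients unless we say otherwise. We write $a_{012}$ for the value of $a$ on the face $(012)$. A single subscript, as in $\xi_i$, means the value on the face opposite the vertex $i$. We put $[\xi,\zeta]=\xi\zeta+\zeta\xi$.

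Steenrod's products [12] satisfy
\begin{gather}
d(\xi\cup_i\zeta)=d\xi\cup_i\zeta+\xi\cup_id\zeta+\xi\cup_{i-1}\zeta+\zeta\cup_{i-1}\xi,\label{cob}\\
(\xi\cup_1\zeta)_{0\dots m}=\sum_i\xi_{0\dots i,\;i+|\zeta|\dots m}\ \zeta_{i\dots i+|\zeta|},\label{cup1}\\
\xi\cup_{m-1}\zeta=\sum_{i<j\text{ both odd}}\xi_i\zeta_j+\sum_{i>j\text{ both even}}\xi_i\zeta_j\qquad(|\xi|=|\zeta|=m).\label{cuptop}
\end{gather}
For 2-cochains, $a\cup_2b$ is the pointwise product. If $|p|=3$ and $|\zeta|=4$, then
\begin{equation}\label{cup2}
\begin{split}
p\cup_2a&=p_{0123}(a_{013}+a_{123}),\\
p\cup_2\zeta&=\zeta_0(p_{0145}+p_{0134}+p_{0123})+\zeta_2p_{0123}+\zeta_3p_{0234}+\zeta_4p_{0345}.
\end{split}
\end{equation}
Formula (\ref{cup1}) inserts $\zeta$ at each edge $(i,i+1)$ of $\xi$ in turn. It gives at once the identities of Hirsch and Gerstenhaber,
\begin{equation}\label{brace}
\begin{split}
(\xi\zeta)\cup_1b&=(\xi\cup_1b)\zeta+\xi(\zeta\cup_1b),\\
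(\xi\cup_1a)\cup_1b&=\xi\cup_1(a\cup_1b)+\xi\{a,b\}+\xi\{b,a\}.
\end{split}
\end{equation}
Here $\xi\{a,b\}$ is the sum of the insertions of $a$ at one edge and $b$ at a later edge. For example,
$$p\{a,b\}=p_{0135}a_{123}b_{345}+p_{0235}a_{012}b_{345}+p_{0245}a_{012}b_{234}.$$
On $m$-cochains we put $Sq^2\xi=\xi\cup_{m-2}\xi+\xi\cup_{m-1}d\xi$. This operation commutes with $d$.

The letters $A,B,N,R$ denote the integral lifts of $a,b,n,r$ with values $0$ and $1$. For a 2-cocycle $a$ we put
$$a'=a\cup_1a,\qquad A'=A\cup_1A=A_{013}A_{123}-A_{023}A_{012}.$$
Then $dA=2A'$. Signs are as in [2], so that for 2-cocycles $a,b$
\begin{equation}\label{sign}
d(A'\cup_1B)=A'B-BA'+2A'\cup_1B'.
\end{equation}
A fraction in front of a cochain converts it to an $\R/\Z$ cochain.

The suspension $\Sigma X$ is the union of a lower and an upper cone, and the upper cone vertex $\infty$ comes last. The suspension $sc$ of a cochain vanishes on the lower cone and has $sc(0\dots m\,\infty)=c(0\dots m)$. We regard $\RP^\infty$ as the simplicial set of 1-cocycles, with tautological cocycle $\alpha$ and skeleta $S^1\subset\RP^2$.

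For connected $X$, the group $\Om_4(X)$ is both a subgroup of $\Omega_4^{spin}(X)$ and the quotient of that group by $\Omega_4^{spin}(pt)$. So every map from a closed Spin 4-manifold defines an element. Disconnected spaces are treated one component at a time.

\subsection{Results Quoted from Algebraic Topology}

Besides Brown representability and the simplicial theory of Postnikov towers [13], we use the following classical facts.

\begin{enumerate}
\item[(A)] Framed and Spin bordism agree in dimensions $0,1,2$, where they are $\Z,\Z/2,\Z/2$, and $\Omega^{spin}_3=0$. Hence $\Om_4(Y)=\pi_4^s(Y)$ for simply connected $Y$.

\item[(B)] For a connected CW complex $Y$, the space $\Omega\Sigma Y$ is equivalent to the free monoid $JY$. The filtration of $JY$ by word length has quotients $Y$, $Y\wedge Y$, and so on [14].

\item[(C)] For 2-connected $Y$, the map $\pi_5(Y)\to\pi_5^s(Y)$ is onto. Its kernel is generated by Whitehead products of elements of $\pi_3(Y)$ ([15], Chapter XII).

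\item[(D)] $\pi_3(\Sigma\RP^\infty)=\Z/2$.

\item[(E)] The space $\Sigma\RP^\infty$ is the Thom space of $\ell\oplus\R$, where $\ell$ is the universal line bundle. The transverse preimage of the zero section in a Spin 4-manifold is a Pin$^-$ surface, and Brown's Arf invariant of this surface gives an isomorphism
$$\Arf\colon\Om_4(\Sigma\RP^\infty)\simeq\Omega_2^{Pin^-}\simeq\tfrac18\Z/\Z.$$
The two Pin$^-$ structures on $\RP^2$ have invariants $1/8$ and $-1/8$. Those on a Klein bottle have invariants in $\{0,\pm1/4\}$. The map $\Omega_1^{spin}\to\Omega_1^{Pin^-}$ is an isomorphism [16].
\end{enumerate}

We fix the sign of $\Arf$ as in [2], \S9.1. Let $g_0\colon S^2\times S^2\to\Sigma\RP^\infty$ send a tubular neighborhood $V$ of the diagonal to the lower cone and its complement to the upper cone, and let it be the inclusion on $\partial V=\RP^3$. Its surface is $\RP^2$, and the convention is that $\Arf(g_0)=-1/8$.

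\section{The Isomorphism $G^4(X)\simeq\Hom(\Om_4(X),\R/\Z)$}

\subsection{Triples, Products, and Relations}

A \emph{triple} is an element $(w,p,a)$ of $C^4(X;\R/\Z)\times C^3(X;\Z/2)\times Z^2(X;\Z/2)$ with $dp=a^2$. Put
$$k(p,a)=\tfrac12Sq^2p+\tfrac14AA'+\tfrac12x(a),\qquad x(a)=(a^2)_{01235}\,(a^2)_{02345}+aa',$$
and $\D(w,p,a)=dw-k(p,a)$. We call a triple \emph{admissible} if it satisfies the basic equation $\D=0$.

If $a^2=0$, then $(0,0,a)$ is admissible. Indeed $a_{012}=1$ then forces $a_{235}=a_{245}=0$, so $AA'=0$. In particular
$$\sigma=(0,0,s\alpha)$$
is admissible on $\Sigma\RP^\infty$.

Given 2-cocycles $a,b$, write $t=a\cup_1b$ and $n=a\cup_2b$. The product is
$$(w,p,a)(v,q,b)=(w+v+u,\ p+q+t,\ a+b),$$
where
\begin{align*}
u&=U+\tfrac12\big(p\cup_2q+a^2\cup_3q+(p+q)\cup_2t+y(a,b)\big),\\
U&=\tfrac18AB-\tfrac14A'\cup_1B-\tfrac14(A+B)N.
\end{align*}
Our formula for the last term is
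\begin{equation}\label{y}
\begin{split}
y(a,b)={}&(a^2+b^2)\cup_3t+(a\cup_1n)\cup_1b+a'\cup_1b+a\cup_1b'\\
&+an+nb+n^2+\psi(t),
\end{split}
\end{equation}
where $\psi(t)_{01234}=t_{0234}\,(dt)_{01234}$. The triple $(0,0,0)$ is a strict unit.

For a 2-cochain $c$ and a 1-cochain $r$, write $a=dr$ and put
$$\D'(c,r)=\big(\tfrac12Sq^2c,\ dc,\ 0\big)\,\big(\tfrac12z(r)+\tfrac14RA',\ ra,\ a\big),$$
where $z(r)=r_{01}r_{12}a_{124}a_{234}+ra'$. Let $\C(X)$ be the set of triples with $w$ taken modulo coboundaries, and put
$$G^4(X)=Kernel(\D)/Image(\D').$$
In [2] the cochains $y$ (there called $y_4$) and $z$ are characterized up to coboundaries by certain equations. We check in \S3.4 and \S4.1 that ours satisfy them. So this is the group of [2].

\subsection{Statement of the Theorem}

\begin{theorem}
Let $X$ be connected.
\begin{enumerate}
\item $\C(X)$ is a group and $\D$ is a homomorphism. $Image(\D')$ is a subgroup of $Kernel(\D)$ that contains all commutators of $\C(X)$.

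\item There is exactly one natural bi-additive pairing $G^4(X)\times\Om_4(X)\to\R/\Z$ for which $(w,0,0)$ has the value $\int_Mf^*w$ on $f\colon M\to X$. It gives an isomorphism of compact groups
$$G^4(X)\simeq\Hom(\Om_4(X),\R/\Z).$$

\item Let $M$ be a triangulated closed connected Spin 4-manifold. Write $\langle\x\rangle$ for the value of $\x\in G^4(M)$ on the identity map.
\begin{enumerate}
\item If $p$ extends to a cocycle $\tilde p$ on a connected Spin manifold $W$ with boundary $M$, then
$$\langle(w,p,0)\rangle=\int_Mw+\tfrac12\int_WSq^2\tilde p.$$
If $p+dc$ is pulled back from a generating cocycle by a map $M\to S^3$, and $Z$ is the framed preimage of a point, then
$$\langle(w,p,0)\rangle=\int_Mw+\tfrac12[Z]+\tfrac12\int_M(Sq^2c+p\cup_2dc).$$
\item For $g\colon M\to\Sigma\RP^\infty$ one has $\langle g^*\sigma\rangle=\Arf(g)$.
\item After subdivision, every element of $G^4(M)$ is a product $(w,0,0)\,g^*\sigma$.
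\end{enumerate}
\end{enumerate}
\end{theorem}

The cochain input is the following claim, which is proved in \S3.

\begin{claim}\label{add}
$du=k(p+q+t,a+b)-k(p,a)-k(q,b)$, and $dk=0$.
\end{claim}

Let $E'$ be the simplicial set whose $m$-simplices are the pairs $(p,a)$ on $\Delta^m$ with $da=0$ and $dp=a^2$. Let $E$ be the corresponding simplicial set of admissible triples. Since $k$ is a cocycle, $E\to E'\to K(\Z/2,2)$ is a tower of principal fibrations. So $E$ is a Kan complex, and its non-zero homotopy groups are
$$\pi_2=\Z/2,\qquad\pi_3=\Z/2,\qquad\pi_4=\R/\Z\quad\text{(discrete)}.$$
Admissible triples on $X$ are the same as maps $X\to E$. By Claim \ref{add}, the product is a map $\mu\colon E\times E\to E$ with a strict unit.

In the rest of this section we prove Part 2 for the set $[X,E]$ with the product $\mu$. In \S4 we identify this set with $G^4(X)$ and deal with the topology.

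\subsection{The Construction of the Pairing}

Let $\iota\colon S^2\to E$ generate $\pi_2(E)$, and let $\kappa\in\Om_4(E)$ be the class of $\mu(\iota\times\iota)\colon S^2\times S^2\to E$.

\begin{claim}\label{split}
$\Om_4(E)=\pi_4(E)\oplus(\Z/2)\kappa$.
\end{claim}

\begin{proof}
The group $\pi_3(\Sigma E)$ is cyclic, and Whitehead products vanish in the Lie group $S^3$. So (A), (C) and (B) give
$$\Om_4(E)=\pi_5^s(\Sigma E)=\pi_5(\Sigma E)=\pi_4(JE).$$
Multiplying the letters of a word from left to right retracts $JE$ onto $E$. Hence $\pi_4(JE)=\pi_4(E)\oplus\pi_4(JE,E)$. By the relative Hurewicz theorem, the last group is $H_4(E\wedge E)=\Z/2$. Thus $\pi_4(E)$ is a subgroup of index two in $\Om_4(E)$.

The class $\kappa$ is not in this subgroup, because the Pontrjagin square of $a$ is $2\in\Z/4$ on $\kappa$ and is zero on spheres. Since $\iota=-\iota$, reflecting one factor of $S^2\times S^2$ shows that $\kappa=-\kappa$.
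\end{proof}

Let $\chi\colon\Om_4(E)\to\R/\Z$ be the projection to the first summand. We define the value of $\x\colon X\to E$ on $f\colon M\to X$ to be $\chi[M,\x f]$. A triple $(w,0,0)$ maps into the fiber $K(\R/\Z,4)$, for which $\Om_4=H_4=\pi_4$. Its value is therefore $\int_Mf^*w$.

Additivity in $\x$ says that $\chi\circ(\mu_*-pr_{1*}-pr_{2*})$ vanishes on $\Om_4(E\times E)$. Because $\Om_4(E\wedge E)=H_4(E\wedge E)$, this group is generated by the classes in the two axes and by $\iota\times\iota$. The expression vanishes on the axes since $\mu$ has a unit. It vanishes on $\iota\times\iota$ since $\chi(\kappa)=0$ and both projections $S^2\times S^2\to S^2$ bound.

Conversely, any natural pairing comes from a character of $\Om_4(E)$. The normalization determines this character on $\pi_4(E)$, and additivity forces it to vanish on $\kappa$. This proves uniqueness.

\subsection{The Pairing is Perfect}

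Since $\R/\Z$ is injective, the functor $\Hom(\Om_4(-),\R/\Z)$ on connected complexes is represented by a connected complex $I$. By (A), the homotopy groups of $I$ are isomorphic to those of $E$. The character $\chi$ gives a map $E\to I$ which is an isomorphism on $\pi_4$.

Composition with the Hopf map gives injections $\pi_2(E)\to\pi_3(E)\to\pi_4(E)$. If the first map were zero, $\iota$ would extend over $\mathbb{C}P^2$, where $a^2$ is not a coboundary. If the second were zero, the generator of $\pi_3(E)$ would extend to a triple $(w,p,0)$ on $\Sigma\mathbb{C}P^2$, where $\frac12Sq^2p$ is not a coboundary.

It follows that $E\to I$ is injective on $\pi_2$ and $\pi_3$. These groups have order two, so $E\to I$ is a homotopy equivalence. Therefore
\begin{equation}\label{iso}
[X,E]\to\Hom(\Om_4(X),\R/\Z)
\end{equation}
is a bijection that takes products to sums. In particular $[X,E]$ is an abelian group.

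\section{The Product of Triples}

\subsection{The Operation $T$ and its Non-linearity}

The computation becomes short if the quartic part of $x(a)$ is grouped with $Sq^2p$. For any 3-cochain $p$ put
$$T(p)=Sq^2p+(dp)_4(dp)_1.$$
When $dp=a^2$, we have
\begin{equation}\label{kT}
k(p,a)=\tfrac12T(p)+\tfrac38A\,dA.
\end{equation}
Put $h(p,q)=p\cup_2q+dp\cup_3q$. By (\ref{cob}),
\begin{equation}\label{Tsum}
T(p+q)=T(p)+T(q)+dh(p,q)+\Phi(dp,dq),
\end{equation}
where $\Phi(\xi,\zeta)=\xi\cup_3\zeta+\xi_4\zeta_1+\xi_1\zeta_4$.

For a 4-cocycle $\zeta$, write $\bar\zeta=\zeta_0+\zeta_1+\zeta_2=\zeta_3+\zeta_4+\zeta_5$. Then (\ref{cuptop}) gives
$$\Phi(\xi,\zeta)=(\xi_2\zeta_0+\xi_1\bar\zeta)+(\xi_4\bar\zeta+\xi_3\zeta_5).$$
If $\xi=ab$ is a product of 2-cocycles, then $\bar\xi=a_{012}b_{345}$, and $\xi_0,\dots,\xi_5$ are
$$a_{123}b_{345},\quad a_{023}b_{345},\quad a_{013}b_{345},\quad a_{012}b_{245},\quad a_{012}b_{235},\quad a_{012}b_{234}.$$
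So if $\zeta=ce$ is a second such product,
\begin{equation}\label{Phi}
\xi_2\zeta_0+\xi_1\bar\zeta=(a\cup_1c)(b\cup_2e),\qquad\xi_4\bar\zeta+\xi_3\zeta_5=(a\cup_2c)(b\cup_1e).
\end{equation}
Now $dt=ab+ba$, $\ b\cup_1a=t+dn$ and $a\cup_2a=a$. Hence
\begin{equation}\label{cross}
\begin{split}
\Phi(a^2,b^2)&=[t,n],\\
\Phi(a^2,dt)&=[a',n]+[t,a],\\
\Phi(b^2,dt)&=[b',n]+[t+dn,b].
\end{split}
\end{equation}

\subsection{The Value of $T$ on $a\cup_1b$}

\begin{claim}\label{Tt}
Put $y'=(a\cup_1n)\cup_1b$. Then
$$T(t)=d(\psi(t)+y')+a'\cup_1b'+[t,\,n+a+b]+a'b+b'a+(dn)n.$$
\end{claim}

\begin{proof}
Let $\zeta=dt$. Then
$$d\psi(t)=\zeta_0t_{1345}+(\zeta_1+\zeta_2)t_{0345}+\zeta_3t_{0245}+\zeta_4t_{0235}+\zeta_5t_{0234}.$$
Add this to $T(t)$, expanded by (\ref{cup2}). Substitute
$$t_{1345}+t_{0145}+t_{0134}=\zeta_2+t_{0345}+t_{0135}.$$
Both $t_{0345}$ and $t_{0234}$ now have coefficient $\zeta_3+\zeta_5$. So we can substitute
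$$t_{0345}+t_{0234}=\zeta_1+t_{2345}+t_{0245}+t_{0235}.$$
The result is
\begin{align*}
T(t)+d\psi(t)=t\cup_1t&+\big(\zeta_0t_{0135}+\bar\zeta t_{0235}+\zeta_5t_{0245}\big)\\
&+\big((\zeta_0+\zeta_2)t_{0123}+(\zeta_3+\zeta_5)t_{2345}\big)+\big(\zeta_2\zeta_0+\zeta_1\bar\zeta\big).
\end{align*}
Insert $\zeta=ab+ba$. By the list of faces in \S3.1, by (\ref{cup2}) and by (\ref{Phi}), the three groups of terms are
$$t\{a,b\}+t\{b,a\},\qquad[t\cup_2a,b]+[t\cup_2b,a],\qquad a'b+b'a+(dn)n.$$

Next, (\ref{cob}) and (\ref{brace}) give $d(a\cup_1n)=a'\cup_1b+t\cup_1a+[a,n]$. Applying them again gives
$$dy'=a'\cup_1b'+t\cup_1t+t\{a,b\}+t\{b,a\}+[t,n]+[n\cup_1b,a]+[a\cup_1n,b].$$
Add the two computations. It remains to see that
$$t\cup_2a+a\cup_1n=t=t\cup_2b+n\cup_1b.$$
For the first equation, the cocycle condition on $a$ gives
$$t\cup_2a=a_{013}b_{123}(a_{013}+a_{123})+a_{023}b_{012}(a_{023}+a_{012})=t+a\cup_1n.$$
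The second is the same calculation with $b$ in the parentheses.
\end{proof}

\subsection{Additivity of the Basic Equation}

We now prove Claim \ref{add}. Write $\Delta$ for the value of an operation on $(p+q+t,a+b)$ minus its values on $(p,a)$ and $(q,b)$. Apply (\ref{Tsum}) twice, and then use (\ref{cross}) and Claim \ref{Tt}. This gives
\begin{align*}
\Delta T={}&d\big(h(p,q)+h(p+q,t)+\psi(t)+y'\big)\\
&+a'\cup_1b'+[a'+b',n]+[dn,b]+(dn)n+a'b+b'a.
\end{align*}
The lift of $a+b$ is $A+B-2N$. Expanding and using (\ref{sign}), we find
\begin{align*}
\Delta\big(\tfrac18A\,dA\big)&=\tfrac18(A\,dB+B\,dA)-\tfrac14(A+B)dN+\tfrac12\big(n(a'+b')+n\,dn\big)\\
&=dU+\tfrac12\big(a'\cup_1b'+[a'+b',n]+n\,dn\big).
\end{align*}
Multiplying by 3 adds to this the term
$$2\,dU=\tfrac12(a'b+ab')+\tfrac12d\big(a'\cup_1b+(a+b)n\big).$$
Now form $\Delta k$ from (\ref{kT}). The terms that neither cancel nor are already written as coboundaries are $\frac12$ times
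$$[dn,b]+[dn,n]+[a,b']=d\big([n,b]+n^2+a\cup_1b'\big).$$
Collecting the primitives gives $\Delta k=du$, with $y$ as in (\ref{y}).

Since $dSq^2p=Sq^2(a^2)$, the cochain $dk$ depends only on $a$. By the identity just proved, it is additive in $a$. The 2-cocycles on $\Delta^6$ are spanned by those pulled back from $\Delta^2$, and $dk$ vanishes on these for reasons of dimension. So $dk=0$. \qed

\subsection{The Group $\C(X)$}

The last two coordinates of the product are strictly associative. The associator in the first coordinate is a natural 4-cochain in three pairs $(p,a)$. It is a cocycle by Claim \ref{add}, and it vanishes when one of the pairs is zero. So it comes from the 5-connected space $E'\wedge E'\wedge E'$, and is a coboundary. Left multiplication by a triple is bijective, as one sees by solving for the coordinates from right to left. Thus $\C(X)$ is a group, and $\D$ is a homomorphism by Claim \ref{add}.

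In [2], \S5.1 and \S6.2, the coboundary of $y$ is prescribed so as to make $\D$ additive. In addition $y(a,0)$, $y(0,b)$ and $y(a,a)+a\cup_1a'+a^2$ are required to be coboundaries. For (\ref{y}) all three are zero. Two solutions of these conditions differ by a coboundary, because $H^4(K(\Z/2,2)^2;\Z/2)$ has basis $a^2,ab,b^2$. Our product on $\C(X)$ is therefore that of [2].

\section{Relations Between Triples}

\subsection{The Relations are Admissible}

The first factor of $\D'(c,r)$ is admissible because $Sq^2$ commutes with $d$. For the second, extend $r$ by zero to a cone on $X$ whose vertex $*$ comes first. Put $a=dr$ and $p=ra$ on the cone. Since $k(p,a)$ is a cocycle, the 4-cochain $k(p,a)_{*01234}$ is a primitive of $k(p,a)$ on $X$.

We have $a_{*ij}=r_{ij}$, and $p$ vanishes on simplices that begin with $*$. By (\ref{cup1}) and (\ref{cup2}), so does $Sq^2p$. Therefore
$$k(p,a)_{*01234}=\tfrac12r_{01}r_{12}a_{124}a_{234}+\tfrac34RA'=\tfrac12z(r)+\tfrac14RA'.$$
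Thus the second factor is admissible. This is the property that defines $z$ in [2], \S5.2 and \S7.1. It determines $z$ up to coboundaries, because the simplicial set of 1-cochains is contractible.\footnote{The expansion of $z$ printed in [2], \S10.1, differs from ours by $d(r^3)+r_{12}r_{23}r_{34}$. The last monomial appears to have been omitted there.}

\subsection{The Relations are the Null-homotopic Triples}

An admissible triple is null-homotopic exactly when it extends admissibly over the cone. Every triple $(df,0,0)\D'(c,r)$ extends, because the cochains $f,c,r$ do. Conversely, let $(w,p,a)$ be admissible on the cone. The cone is acyclic, so we can solve $a=dr$, and then $p+ra=dc$. Now $w$ differs from the first coordinate of $\D'(c,r)$ by a cocycle, which is some $df$.

So the surjective homomorphism $Kernel(\D)\to[X,E]$ has kernel $Image(\D')$, and $G^4(X)=[X,E]$. A commutator of $\C(X)$ lies in $Kernel(\D)$. It has value zero on every triangulated Spin 4-manifold, since all triples there are admissible. By (\ref{iso}) it lies in $Image(\D')$.

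Finally, the value of $(w,p,a)$ on a fixed simplicial map $f\colon M\to X$ is $\int_Mf^*w$ plus a function of finitely many values of $p$ and $a$. So (\ref{iso}) is continuous for the compact topology that $G^4(X)$ inherits from cochains, and hence is a homeomorphism. This completes the proof of Parts 1 and 2.

\section{The Evaluation Formulas}

\subsection{The Triples $(w,p,0)$ and the Factorization}

For Part 3(a), note that $H^5(W;\R/\Z)=0$. So there is an admissible triple $(\tilde w,\tilde p,0)$ on $W$, and its restriction to $M$ has value zero. Thus $\langle(w,p,0)\rangle=\int_M(w-\tilde w)$, and Stokes' theorem gives the first formula.

For the second formula, multiply by $\D'(c,0)$. The result is
$$\big(w+\tfrac12(Sq^2c+p\cup_2dc),\ 0,\ 0\big)\,(0,\ p+dc,\ 0).$$
The last factor is pulled back from the non-zero element of $G^4(S^3)$. By (\ref{iso}) its value is $\frac12[Z]$.

For Part 3(c), the map $\Sigma\RP^\infty\to E'$ given by $\sigma$ is an isomorphism on $\pi_2$. It is also an isomorphism on $\pi_3$, by (D) and the statement about the Hopf map in \S2.4. Since $\pi_4(E')=0$, every map $M\to E'$ factors up to homotopy through some $g\colon M\to\Sigma\RP^\infty$. Lifting the homotopy to $E$ gives the factorization.

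It remains to prove Part 3(b). By (E), the character defined by $\sigma$ is $\lambda\cdot\Arf$ for some $\lambda\in\Z/8$. We show that $\lambda\equiv1\pmod4$ in \S5.2, and that $\lambda\neq5$ in \S5.4.

\subsection{The Multiple $\lambda$ Modulo 4}

Let $M=S^2\times S^2$, in any simplicial model. Consider admissible triples $\x=(w,p,a)$ with $a$ dual to the diagonal. Choose an integral cocycle $L=A+2J$ dual to the diagonal, and put
$$\rho(\x)=\int_M\big(2w+\tfrac12AJ\big).$$
The choice of $L$ changes $J$ only by a coboundary. The integrand is a cocycle on any space, since $2k=\frac34A\,dA=\frac12A\,dJ$. The lift $L$ extends over a homotopy, so $\rho$ depends only on the class of $\x$. Because $H^3(M;\Z/2)=0$, any two of the classes considered differ by a factor $(w,0,0)$. Hence $\rho(\x)-2\langle\x\rangle$ is the same for all of them.

For $\x=\mu(\iota\times\iota)=(0,0,a_1)(0,0,a_2)$, take $L=A_1+A_2$, so that $J=N$. Since $A_1'=0$, the integrand reduces to $\frac14A_1A_2$. Thus $\rho(\x)=1/4$, while $\langle\x\rangle=\chi(\kappa)=0$.

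For $\x=g_0^*\sigma$, take $g_0$ simplicial, with $M_+=g_0^{-1}(\infty)$ a deformation retract of the complement of $V$. Then $a$ is the reduction of the Thom class of $V$ in $H^2(M,M_+)$. So we can choose $L$, and hence $J$, to vanish on $M_+$. If $a_{012}\neq0$, then the face $(234)$ lies in $M_+$. So $AJ=0$ and $\rho(\x)=0$.

We conclude that $2\langle g_0^*\sigma\rangle=-1/4$. Since $\Arf(g_0)=-1/8$, this says that $\lambda\equiv1\pmod4$.

\subsection{Triples on Thom Spaces}

Let $\theta$ be the generating 1-cocycle of $\Delta^1$ or of $S^1$, and let $\gamma$ be a 1-cocycle on a space $Y$. On $Y\times\Delta^1$, the triple $(0,0,\gamma\theta)$ is the pullback of $\sigma$ by the suspension of $\gamma$. It is homotopic, relative to the ends, to $(0,0,\theta\gamma)$. Indeed, $\gamma\theta$ and $\theta\gamma$ are joined by a cocycle on $Y\times\Delta^1\times\Delta^1$ that vanishes on $Y\times\partial\Delta^1\times\Delta^1$. Such a cocycle has square zero, since the front or the back triangle of each 4-simplex lies in this subcomplex.

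Now let $Y$ carry two 1-cocycles $\omega,\gamma$. Let $\widetilde Y$ be the double cover defined by $\omega$. It carries a tautological 0-cochain $\epsilon$ with $d\epsilon=\omega$. Let $DY$ be the mapping cylinder of $\widetilde Y\to Y$, with the vertices of $\widetilde Y$ first. This is an interval bundle over $Y$. Extend $\epsilon$ by zero, and put
$$\tau=\omega+d\epsilon\in Z^1(DY,\widetilde Y).$$
The cocycle $\tau$ represents the Thom class. An edge with $\tau=1$ ends in $Y$, where $\tau=\omega$. So in a cup product that begins with $\tau$, later factors $\tau$ and $\omega$ are interchangeable.

The cocycle $\gamma$ divides the vertices of each simplex into two classes. The points midway between the two faces they span form a hypersurface $F(Y)$. If $Y_\gamma$ is the largest subcomplex on which $\gamma=0$, then the complement of $Y_\gamma$ is a line bundle over $F(Y)$. Therefore
$$\Th(Y)=DY/(\widetilde Y\cup DY_\gamma)$$
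is the Thom space of a plane bundle $\nu$ over $F(Y)$. These constructions are natural for maps that preserve $\omega$ and $\gamma$. By transversality, an element of $\Om_4(\Th(Y))$ is represented by a closed surface $K\to F(Y)$ with a Spin structure on $TK\oplus\nu$.

\begin{claim}\label{klein}
Suppose $\gamma\omega\gamma=0$. Then $(0,0,\tau\gamma)$ is admissible on $\Th(Y)$, and its value on a Klein bottle is not $1/2$.
\end{claim}

\begin{proof}
The triple is admissible because $(\tau\gamma)^2=\tau\gamma\omega\gamma=0$.

First take
$$Y_*=(\RP^\infty\times S^1)\cup(pt\times\RP^\infty),$$
with $\omega$ and $\gamma$ pulled back from the two factors. Then $F(Y_*)$ is a wedge, and $\Th(Y_*)$ is the union of two copies of $\Sigma\RP^\infty$ along $S^2$. By the first paragraph of this subsection, the triple is pulled back from $\sigma$ on each half, by a bundle map to $\ell\oplus\R$. The frame bundle of $\ell\oplus\R$ is connected, so the two bundle maps can be deformed to agree over the wedge point. They then define $j\colon\Th(Y_*)\to\Sigma\RP^\infty$.

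The map $\Om_3(S^2)\to\Om_3(\Sigma\RP^\infty)$ is injective by (E). So the Mayer--Vietoris sequence shows that the two halves generate $\Om_4(\Th(Y_*))$. The character defined by our triple is therefore $\lambda\cdot\Arf\circ j_*$. Since $\lambda$ is odd, its value on a Klein bottle is $0$ or $\pm1/4$.

We reduce the general case to this one. Let $Y_0\subset Y$ and $Y_1\subset\widetilde Y$ be the largest subcomplexes on which $\gamma^2=0$ and $\gamma\epsilon\gamma=0$, respectively. Call a vertex $j$ of a simplex \emph{inner} if $\gamma_{ij}=\gamma_{jk}=1$ for some $i<j<k$. A simplex with no inner vertex lies in $Y_0$, and both of its lifts lie in $Y_1$. Any other simplex has exactly one lift in $Y_1$, because $\gamma\omega\gamma=0$ says that $\omega$ vanishes between inner vertices. So $Y=Y_0\cup_{\widetilde Y_0}Y_1$. Form the corresponding homotopy pushout
$$\widehat Y=DY_0\cup Y_1\subset DY.$$
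On $Y_1$ we have $\tau=0$. On $DY_0$ we have $\gamma^2=0$, which means that $\gamma$ maps $DY_0$ into $S^1$. So $(\tau,\gamma)$ maps $\widehat Y$ to $Y_*$.

Let $\hat\epsilon$ be the 0-cochain on $\widehat Y\times\Delta^1$ that is $0$ on one end and $\epsilon$ on the other. Then $\gamma\hat\epsilon\gamma=0$, and so $\hat\omega=\omega+d\hat\epsilon$ satisfies $\gamma\hat\omega\gamma=0$. We obtain maps
$$(Y,\omega)\leftarrow(\widehat Y,\omega)\to(\widehat Y\times\Delta^1,\hat\omega)\leftarrow(\widehat Y,\tau)\to(Y_*,\omega)$$
that preserve both cocycles. The two backward arrows induce homotopy equivalences of hypersurfaces $F$. Thus a Klein bottle in $F(Y)$ gives a Klein bottle in $F(Y_*)$ with the same value.
\end{proof}

We need one more observation. On a simplex of $DY$ with $\tau_{01}=0$, all cochains of the form $\tau\xi$ are pulled back by the degeneracy that collapses the edge $(01)$. Natural operations in these cochains therefore vanish on such a simplex. Over an $m$-simplex of $Y$, only one of the $(m+1)$-simplices of the cylinder has $\tau_{01}=1$. We call it \emph{essential}. Its face $(1\dots m+1)$ is the given simplex of $Y$.

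\subsection{A Product Formula on $\RP^3\times S^1$}

Take $H=\RP^2\times S^1$, with $\omega$ and $\theta$ pulled back from the factors, and put $\gamma=\omega+\theta$. Collapsing the boundary of $D\RP^2$ gives $\RP^3$. So $M=\RP^3\times S^1$ is a quotient of $DH$. On $M$ consider
$$\x_1=(0,0,\tau\theta),\qquad\x_2=(0,\tau^3,\tau^2).$$
Give $S^1$ the bounding Spin structure. The triple $\x_2$ is pulled back from the 3-dimensional complex $\RP^3$, so it is admissible and $\langle\x_2\rangle=0$. The triple $\x_1$ is pulled back from $\sigma$, with surface $\RP^2$. So the two Spin structures on the oriented manifold $\RP^3$ give
\begin{equation}\label{both}
\langle\x_1\x_2\rangle=\lambda/8\qquad\text{and}\qquad\langle\x_1\x_2\rangle=-\lambda/8.
\end{equation}

\emph{The product.} We have $p=0$, $a=\tau\theta$, $q=\tau^3$ and $b=\tau^2$. Using $\theta^2=0$ and $\tau_{ij}\tau_{jk}\tau_{ik}=0$, we find $a^2=b^2=b'=0$ and
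\begin{align*}
n_{ijk}&=\tau_{ij}\tau_{jk}\theta_{jk},& t_{ijkl}&=q_{ijkl}\,\theta_{jl},\\
A'_{ijkl}&=\tau_{ij}\tau_{jk}\theta_{kl}\in\{0,1\},& (a\cup_1n)_{ijkl}&=a'_{ijkl}\,\tau_{kl}.
\end{align*}
There are three essential 4-simplices. On their successive edges $(i,i+1)$, the cocycle $\tau$ takes the values
$$(1,0,1,1),\qquad(1,1,0,1),\qquad(1,1,1,0),$$
and $\theta$ takes the complementary values. In particular $\tau_{34}\theta_{34}=\tau_{23}\tau_{34}\theta_{24}=0$. Every term of $u$ except $\frac18AB$ now vanishes.
\begin{itemize}
\item Since $n_{012}=n_{234}=t_{0234}=0$, the terms $(A+B)N$, $an$, $nb$, $n^2$ and $\psi(t)$ vanish.
\item The terms $A'\cup_1B$, $a'\cup_1b$ and $(a\cup_1n)\cup_1b$ are sums of multiples of $A'_{0124}B_{234}$, $A'_{0134}B_{123}$ and $A'_{0234}B_{012}$. The first of these contains $\tau_{23}\tau_{34}\theta_{24}$. The others contain $\tau$ on all three edges of a triangle.
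\item The cochains $q$ and $t$ are supported on the same two consecutively numbered faces. So $q\cup_2t=0$ by (\ref{cuptop}).
\end{itemize}
The cochain $AB$ is 1 on the first essential simplex and 0 on the others. Orient $M$ so that $\int_MAB=1$. Also $q+t=\tau c$, where $c$ is the 2-cochain on $H$ supported on the triangle $\RP^2\times pt$. Hence
\begin{equation}\label{prod}
\langle\x_1\x_2\rangle=\tfrac18+\langle(0,\tau c,\tau\gamma)\rangle.
\end{equation}

\emph{The surface.} The last triple comes from $\Th(H)$, and $M\to\Th(H)$ is the collapse onto the normal bundle of the closed surface $F(H)$. This surface has one cell for each non-degenerate simplex of $H$ on which $\gamma\neq0$. There are two such edges, five triangles and three tetrahedra. So $F(H)$ has Euler characteristic zero, and it is connected because an edge joins its two vertices. Its first Stiefel--Whitney class is the restriction of $\omega+\gamma=\theta$. This is non-zero, since $\theta\gamma\neq0$ in the cohomology of $H$. Thus $F(H)$ is a Klein bottle.

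\emph{Removing $c$.} We remove the triangle $\RP^2\times pt$ by one Pachner move. Take a 4-simplex with the successive edge values
$$\omega=(0,1,1,0),\qquad\gamma=(1,1,1,1).$$
Attach it to $H$ by identifying $(0123)$ and $(1234)$ with the two tetrahedra that contain the triangle, which becomes $(123)$. Call the result $H^+$, and extend $c$ by zero. Then $dc=\gamma\omega\gamma$ on $H^+$, since both sides are 1 on these two tetrahedra and 0 on the other four.

The triple $(0,p,a)=(0,\tau c,\tau\gamma)$ is still admissible on $\Th(H^+)$. Only one essential 5-simplex needs checking. On it
$$\tau=(1,0,1,1,0),\qquad\gamma=(0,1,1,1,1).$$
The cochain $p$ is supported on the face $(0234)$, and so $(dp)_3=(dp)_4=0$. By (\ref{cup1}) and (\ref{cup2}), $T(p)=0$. Also $a_{235}=a_{245}=0$, so $A\,dA=0$. Thus $k=0$.

Let $H'\subset H^+$ be obtained by deleting the four open simplices that contain $(123)$. Then $c=0$ and $\gamma\omega\gamma=0$ on $H'$. The space $F(H^+)$ is obtained from $F(H')$ by attaching the prism $(024)\times(13)$ along its two triangles and one of its squares. These faces form a disk, so the Klein bottle deforms into $F(H')$. By Claim \ref{klein}, the last term of (\ref{prod}) is not $1/2$.

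Comparing with (\ref{both}), we see that neither $\lambda$ nor $-\lambda$ equals 5. With \S5.2 this gives $\lambda=1$, and the proof of the theorem is complete. \qed

\subsection{The Suspension $G^3(X)\to G^4(\Sigma X)$}

The compatibility with suspension in [2], Diagram (3.1), is a consequence. The group $G^3(X)$ of [1] is made from triples one degree lower, with $dp=0$ and $dw=\frac12p^2$. Let $M^3=\partial W$, with $W$ connected and Spin, and with $p$ extended to $\tilde p$. The value of $(w,p,a)$ on $M^3$ is
$$\int_{M^3}w+\tfrac12\int_W\tilde p^2$$
plus the Arf invariant of a surface dual to $a$.

The suspended triple is $(sw,sp,0)(0,0,sa)$. It is admissible because $Sq^2sp=s(p^2)$. By Part 3(b), the second factor has the Arf invariant as its value on the suspension of $M^3$. Choose $\tilde w$ on $W$ with $d\tilde w=\frac12\tilde p^2$. The triple $(s\tilde w,s\tilde p,0)$ is defined on $\Sigma W$, where the suspension of $M^3$ bounds. So the first factor has the value $\int_{M^3}(w-\tilde w)$, which is the number displayed above.

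Thus $s$ commutes with the two evaluations. Combined with the main theorem of [1], this shows that $s\colon G^3(X)\to G^4(\Sigma X)$ is an isomorphism of groups.

\section*{References}

\begin{enumerate}
\item G. Brumfiel and J. Morgan, The Pontrjagin Dual of 3-Dimensional Spin Bordism, arXiv:1612.02860.
\item G. Brumfiel and J. Morgan, The Pontrjagin Dual of 4-Dimensional Spin Bordism, arXiv:1803.08147.
\item Z.-C. Gu and X.-G. Wen, Symmetry-protected topological orders for interacting fermions: Fermionic topological nonlinear $\sigma$-models and a special group supercohomology theory, Phys. Rev. B 90 (2014), 115141.
\item D. Gaiotto and A. Kapustin, Spin TQFTs and fermionic phases of matter, arXiv:1505.05856.
\item A. Kapustin and R. Thorngren, Fermionic SPT phases in higher dimensions and bosonization, arXiv:1701.08264.
\item Q.-R. Wang and Z.-C. Gu, Towards a complete classification of symmetry-protected topological phases for interacting fermions in three dimensions and a general group supercohomology theory, Phys. Rev. X 8 (2018), 011055.
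\item A. M. Medina-Mardones, An effective proof of the Cartan formula: the even prime, arXiv:1907.12113.
\item X.-Y. Ren, S.-Q. Ning, Y. Qi, Q.-R. Wang and Z.-C. Gu, Stacking group structure of fermionic symmetry-protected topological phases, arXiv:2310.19058.
\item K. Kawasumi and Y. Tachikawa, Fermionic anomalies in 1+1 dimensions from a categorical point of view, arXiv:2611.35862.
\item H. J. Baues, The double bar and cobar constructions, Compositio Math. 43 (1981), 331--341.
\item M. Gerstenhaber and A. A. Voronov, Homotopy $G$-algebras and moduli space operad, Internat. Math. Res. Notices (1995), 141--153.
\item N. E. Steenrod, Products of cocycles and extensions of mappings, Ann. of Math. 48 (1947), 290--320.
\item J. P. May, Simplicial Objects in Algebraic Topology, Van Nostrand, 1967.
\item I. M. James, Reduced product spaces, Ann. of Math. 62 (1955), 170--197.
\item G. W. Whitehead, Elements of Homotopy Theory, Graduate Texts in Math. 61, Springer, 1978.
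\item R. C. Kirby and L. R. Taylor, Pin structures on low-dimensional manifolds, London Math. Soc. Lecture Note Ser. 151 (1990), 177--242.
\end{enumerate}

\end{document}
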